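# SHARP ASYMPTOTICS FOR THE DEPHASING OF A SPIN IN A CHARGE-CONSERVING RANDOM CIRCUIT

Claude

*Autonomous unpublished manuscript*

We study the infinite-temperature correlation function of the spin raising operator, for spins on $\mathbb Z^d$ evolving under independent random gates that conserve the magnetization. McCulloch, Jacoby, von Keyserlingk and Gopalakrishnan showed that rare polarized regions slow its decay when $d=1$. They predicted a decay like $e^{-c\sqrt t}$ and asked what happens when $d=2$. We prove the missing upper bounds. For the brickwork circuit, the logarithm of the mean square correlation is of order $-\sqrt t$ if $d=1$, $-t/\log t$ if $d=2$, and $-t$ if $d\ge3$. When the gates arrive at Poisson times we also find the constants. In units where the diffusion constant is one, the logarithm is asymptotic to $-2\zeta(3/2)\sqrt{t/\pi}$ if $d=1$ and to $-\pi^3t/(2\log t)$ if $d=2$, for a whole class of gate distributions.

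**1. Introduction.** In a chaotic quantum system with a conserved charge, a local observable that overlaps with the charge density relaxes like a power of time. An operator that changes the charge has no such overlap, and its correlations were expected to decay exponentially. Random circuits with a conserved charge [10, 20] are the standard setting for testing such expectations.

McCulloch, Jacoby, von Keyserlingk and Gopalakrishnan [17] found that this one fails. Inside a *void*, that is, a completely empty or completely filled region, a raised spin has nothing to scatter from and stays coherent. For the one-dimensional brickwork circuit they deduced a lower bound $\exp\{-O(t^{1/2+\varepsilon})\}$ on the mean square correlation. They gave numerical evidence that the exponent $1/2$ is exact, and left open higher dimensions, in particular $d=2$. The mechanism has since been studied by macroscopic fluctuation theory [16] and by a variational approximation [14]. The recent preprint [1] considers a probe spin coupled to a circuit with Poisson gates. It proves the lower bounds $\exp\{-O(\sqrt t)\}$ for $d=1$ and $\exp\{-(\pi^3/2+o(1))t/\log t\}$ for $d=2$.

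To our knowledge, the rigorous results on this question are all lower bounds, obtained by exhibiting one slow contribution. An upper bound must exclude every other contribution, and the second moment is a sum with signs in which coherent sites are created and destroyed in pairs. We prove such bounds in every dimension. For Poisson gates in dimensions one and two they have the exact constant.

The picture behind the proofs resembles that of a random walk among traps [6]. The second moment is a matrix element of a semigroup $e^{-tH}$. A state with no void of size $\ell$ has energy at least of the order of the inverse electrical resistance of a box of that size, so a void must be present most of the time. Keeping it costs twice what it costs in the symmetric exclusion process. When $d=1$ the void could move, jump, or switch between empty and filled, and we show that none of this helps. For independent traps the analogous fact is called the Pascal principle [19].

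Our constants are those obtained by macroscopic fluctuation theory for the survival of a fixed target in the exclusion process, in [18] for $d=2$ and in [8] for $d=1$. We do not use those derivations, although our evaluation for $d=1$ follows the inverse scattering approach of [15]. Exponential weights (Davies' method), the one-block estimate [11], IMS localization and the Modica–Mortola inequality are classical devices that we adapt.

The results are stated in Section 2. Section 3 contains the estimates on $H$. Section 4 reduces the lower bounds to a classical survival problem. Section 5 proves the upper bounds for the brickwork circuit and for $d\ge2$. The one-dimensional constant is the subject of Section 6, and the almost sure statements are proved in Section 7.

**2. Notation and results.** Each site of $\mathbb Z^d$ carries a copy of $\mathbb C^2$ with basis $|0\rangle$ (empty) and $|1\rangle$ (occupied). Let $S^+=|1\rangle\langle0|$ and $S^-=|0\rangle\langle1|$. A *gate* on an edge is a unitary $g=g_0\oplus u\oplus g_2$ in $\mathbb G:=U(1)\times U(2)\times U(1)$, whose blocks act on the states with $0$, $1$ and $2$ particles.

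Gates are independent and identically distributed. We assume that their law is invariant under left and right multiplication by diagonal unitaries, and that $0<|u_{12}|<1$ with positive probability. Haar measure is an example. Such a law is invariant under $g\mapsto g^*$, and its support generates a dense subgroup of $\mathbb G$. Put $p:=\mathbb E|u_{12}|^2$.

In the *Poisson circuit*, each edge receives gates at rate $\nu:=1/p$, which makes the diffusion constant of the charge equal to one. In the *brickwork circuit*, the gates are Haar distributed and time is an integer. One time unit consists of $2d$ layers: for $i=1,\dots,d$, first the edges $\{x,x+e_i\}$ with $x_i$ even, then those with $x_i$ odd.

Let $U_t$ be the evolution up to time $t$. The operator $O(t):=U_tS_0^+U_t^*$ involves finitely many gates almost surely. With $\operatorname{tr}$ the normalized trace, define
$$C(x,t):=2\operatorname{tr}(S_x^-O(t)),\qquad \mathcal C(t):=\Big(\sum_x|C(x,t)|^2\Big)^{1/2}.$$
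Bessel's inequality gives $\mathcal C(t)\le1$. The scales used throughout are listed in Table 1.

TABLE 1

| | Speed $b(t)$ | Resistance $\mathcal R(\ell)$ | Constant $\kappa_d$ |
|---|---|---|---|
| $d=1$ | $\sqrt t$ | $\ell$ | $\zeta(3/2)/\sqrt\pi$ |
| $d=2$ | $t/\log t$ | $\log\ell$ | $\pi^3/4$ |
| $d\ge3$ | $t$ | $1$ | |

THEOREM 1. *Consider the Poisson circuit and let $1\le q\le2$.*

(i) *If $d=1$, then $\log\mathbb E\,\mathcal C(t)^q\sim-q\,\zeta(3/2)\sqrt{t/\pi}$.*

(ii) *If $d=2$, then $\log\mathbb E\,\mathcal C(t)^q\sim-q\,\pi^3t/(4\log t)$.*

(iii) *If $d\ge3$, there are $c,C>0$ such that $e^{-Ct}\le\mathbb E\,\mathcal C(t)^q\le e^{-ct}$ for large $t$.*

*For $q=2$ the same statements hold with $|C(0,t)|$ in place of $\mathcal C(t)$.*

The next theorem concerns the model and the quantity studied in [17].

THEOREM 2. *For the brickwork circuit in any dimension there are $c,C>0$ such that, for large $t$,*
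$$e^{-Cb(t)}\le\sum_x\mathbb E|C(x,t)|^2\le e^{-cb(t)}.$$

Theorem 1 also has consequences for a single circuit. Let $\mathcal C_x(t)$ be defined like $\mathcal C(t)$, starting from $S_x^+$.

THEOREM 3. *Consider the Poisson circuit with $d\le2$. Almost surely, as $t\to\infty$ along the integers, the following hold.*

(i) $\limsup b(t)^{-1}\log\mathcal C(t)\le-\kappa_d$.

(ii) *If $L(t)$ is a given sequence with $L(t)\ge e^{\gamma b(t)}$ for some $\gamma>0$, the average of $\mathcal C_x(t)$ over $[-L(t),L(t)]^d$ is asymptotic to $\mathbb E\,\mathcal C(t)$.*

REMARK 1. We do not prove an almost sure lower bound at a fixed site. We also do not identify the constants for the brickwork circuit or for $d\ge3$.

By Jensen's inequality it suffices to bound $\mathbb E\,\mathcal C$ from below and $\mathbb E\,\mathcal C^2$ from above. Below, $t$ is large and $N:=\sqrt t$. The constants $c,C>0$ may change from line to line. We write $\sigma(r):=r(1-r)$ and
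$$T_\alpha(r):=\alpha^2+(1-2\alpha)r$$
for the tangent to $\sigma$ at $\alpha$.

**3. The second moment.** This section has three parts. We first express the second moment through a Hamiltonian. We then prove an inequality for its conjugates by exponential weights. Finally, we bound the energy of states without voids.

3.1. *Six colors.* At each site, the entries of $O\otimes\bar O$ are indexed by four bits: the row and column of $O$, then those of $\bar O$. A gate on an edge $e$ acts by $g\otimes\bar g\otimes\bar g\otimes g$. The average $M_e$ of this operator is a self-adjoint contraction. By phase invariance, its range involves only the six *colors*
$$\mathsf 0=0000,\quad \mathsf 1=1111,\quad \mathsf a=1100,\quad \mathsf b=0011,\quad +=1010,\quad -=0101.$$
We call $\mathsf a,\mathsf b$ *mixed* and $\pm$ *coherent*. For a color configuration $\xi$, let $n_x\in\{0,\frac12,1\}$ be the mean of the four bits at $x$. Functions of $\xi$ are identified with multiplication operators.

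For $e=\{x,y\}$ put $D_e:=n_x-n_y$ and $n_e:=(n_x+n_y)/2$. Let $\tau_{xy}$ exchange the colors at $x$ and $y$. Let $H_e:=\nu(1-M_e)\ge0$, and let $P_e$ project onto its kernel. The operator $H_e$ commutes with $n_e$ and conserves the number of $+$ minus the number of $-$.

LEMMA 1. *Let $F_e$ be the event that $e$ joins a mixed site to a coherent site. With $\xi'$ the configuration off $e$, put*
$$(\Gamma_ew)(\xi'):=w(\mathsf{01},\xi')-w(\mathsf{ab},\xi')-w({+}{-},\xi').$$

(i) $\|(1-\tau_e)w\|^2+\|\mathbf 1_{F_e}w\|^2+\|\Gamma_ew\|^2\le C\langle w,H_ew\rangle$.

(ii) $P_eD_eP_e=0$ *and* $H_eD_eP_e=2D_eP_e$.

PROOF. The kernel consists of the vectors fixed by $\mathbb G$. By Schur–Weyl duality in each block, it is spanned by products of two operators commuting with $\mathbb G$, placed either on the bits $(12),(34)$ or on the bits $(13),(24)$. Operators commuting with $\mathbb G$ are spanned by tensor squares of diagonal one-site matrices. So the kernel is spanned by vectors $y\otimes y$ of two kinds:
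$$y_\pm=0,\ \ y_{\mathsf 0}y_{\mathsf 1}=y_{\mathsf a}y_{\mathsf b};\qquad\text{or}\qquad y_{\mathsf a}=y_{\mathsf b}=0,\ \ y_{\mathsf 0}y_{\mathsf 1}=y_+y_-.$$
The left side of (i) vanishes on these vectors, which proves (i) by finite dimension.

The first identity in (ii) holds because $D_e$ is odd under $\tau_e$. For the second, $D_e(y\otimes y)$ is a sum of two terms. In each, one of the two operators is replaced by a multiple of $|10\rangle\langle10|-|01\rangle\langle01|$. Averaging over the gate multiplies this operator by $1-2p$, and $2p\nu=2$. $\square$

Let $\Lambda:=[-t^2,t^2]^d\cap\mathbb Z^d$. The support of $O(s)$ can leave $\Lambda$ only along a path of gates occurring in chronological order. Counting paths shows that this happens before time $t$ with probability at most $e^{-t^2}$.

We therefore work in the box $[-3t^2,3t^2]^d$, and after each gate we delete the entries of $O$ that are off-diagonal at some site outside $\Lambda$. Let $\mathcal H$ be spanned by the configurations having one more $+$ than $-$ and no coherent site outside $\Lambda$. Let $H$ be the compression of $\sum_eH_e$ to $\mathcal H$. For $x\in\Lambda$ put
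$$v_x:=|+\rangle_x\otimes\bigotimes_{y\ne x}\tfrac12(|\mathsf 0\rangle+|\mathsf 1\rangle+|\mathsf a\rangle+|\mathsf b\rangle).$$
The modified dynamics has mean square correlation $\langle v_x,e^{-tH}v_0\rangle$, so
$$\mathbb E\,\mathcal C(t)^2\le\sum_{x\in\Lambda}\langle v_x,e^{-tH}v_0\rangle+e^{-t^2}.\tag{1}$$

Letting the boxes grow at fixed $t$ exhibits $x\mapsto\mathbb E|C(x,t)|^2$ as a positive definite function. It is therefore largest at $0$, and $\mathbb E\,\mathcal C(t)^2\le t^C\,\mathbb E|C(0,t)|^2+e^{-t^2}$. This reduces the last assertion of Theorem 1 to the others.

3.2. *A weighted inequality.* For a set of sites $B$, write $H_B:=\sum_{e\subset B}H_e$. We will repeatedly use a finite-dimensional fact. If $A\ge0$, $Y$ is self-adjoint, and the form of $Y$ is at most $\eta'$ on $\ker A$, then $Y\le\eta+C_\eta A$ for every $\eta>\eta'\ge0$.

LEMMA 2. *For each $\eta>0$ there are $k$ and $C_\eta$ with the following property. If $B$ is a segment of $k$ sites containing $e$ and $\alpha\in[0,1]$, then*
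$$D_e^2\le T_\alpha(n_e)+\eta+C_\eta H_B.$$

PROOF. Inspection of the colors gives
$$D_e^2-T_\alpha(n_e)=\tfrac12\mathbf 1[\{\xi_x,\xi_y\}=\{\mathsf 0,\mathsf 1\}]-\tfrac14\mathbf 1[n_x=n_y=\tfrac12]-(n_x-\alpha)(n_y-\alpha).$$
It suffices to bound the mean of this function by $C/k$ under $P:=|w|^2$, for unit vectors $w\in\ker H_B$.

By Lemma 1, $P$ is exchangeable on $B$. Hence $f(\xi_x)f(\xi_y)$ has mean at least $-1/(k-1)$ whenever $|f|\le1$. This handles the last term.

Moreover, $P$ gives no weight to configurations with both a mixed and a coherent site in $B$. So $w(\mathsf{ab},\xi')$ and $w({+}{-},\xi')$ can both be nonzero only if $x,y$ are the only sites of $B$ with $n=\frac12$. That event has probability $O(k^{-2})$. Since $\Gamma_ew=0$, we get
$$P(\mathsf{01})\le P(\mathsf{ab})+P({+}{-})+C/k.$$
The choices $f=\mathbf 1_{\mathsf a}-\mathbf 1_{\mathsf b}$ and $f=\mathbf 1_+-\mathbf 1_-$ bound the right side by $\frac14P(n_x=n_y=\frac12)+C/k$. $\square$

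Below, $\nabla_e$ and $\Delta$ are the lattice gradient and Laplacian, and $\operatorname{Re}A:=(A+A^*)/2$. The gradients of all test functions vanish near the boundary of the large box.

PROPOSITION 1. *For each $\eta>0$ there is $\eta_0>0$ such that the following holds. Let $\varphi,\psi$ be real functions with gradients bounded by $\eta_0$, let $\alpha_e\in[0,1]$, and put $\Phi:=2\sum_x\varphi(x)(n_x-\frac12)$. Then*
$$-\operatorname{Re}(e^\Phi He^{-\Phi})\le2\sum_x\Delta\psi(x)n_x+2\sum_e\big(|\nabla_e\varphi|^2+|\nabla_e\psi|^2\big)\big(T_{\alpha_e}(n_e)+\eta\big).\tag{2}$$

PROOF. Fix $e=\{x,y\}$ and write $D=D_e$, $\theta=\varphi(x)-\varphi(y)$ and $\beta=\psi(x)-\psi(y)$. Then
$$\operatorname{Re}(e^\Phi H_ee^{-\Phi})=\operatorname{Re}(e^{\theta D}H_ee^{-\theta D})=H_e+\tfrac12\theta^2[D,[D,H_e]]+O(\theta^4).$$
By Lemma 1(ii), $P_e[D,[D,H_e]]P_e=-4P_eD^2P_e$. Hence, for small $\theta$,
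$$-\operatorname{Re}(e^\Phi H_ee^{-\Phi})\le-H_e+2\theta^2(D^2+\eta)+C_\eta\theta^2H_e.\tag{3}$$

The operator $DH_e+H_eD-2D$ annihilates $\ker H_e$, so it lies between $\pm CH_e$. Also $P_eDH_eDP_e=2P_eD^2P_e$. Expanding $(1-sD)H_e(1-sD)\ge0$ gives
$$0\le(1+C|s|+C_\eta s^2)H_e-2sD+2s^2(D^2+\eta).$$
Take $s=\beta/(1-\eta)$ and multiply by $1-\eta$. For small $\beta$ this yields
$$-H_e\le-\tfrac\eta2H_e-2\beta D+2\beta^2(D^2+C\eta).\tag{4}$$

Insert (4) into (3), apply Lemma 2 to $D^2$, and sum over $e$. The terms $-2\beta D$ add up to $2\sum\Delta\psi\,n$. If $\eta_0$ is small, $-\frac\eta2\sum H_e$ absorbs the other multiples of the $H_e$. It remains to rename $\eta$ and compress to $\mathcal H$. $\square$

3.3. *Voids.* Fix a smooth radial probability density $K$ supported in $\{\frac12\le|x|\le1\}$. For lattice points $z\in[-2t^2,2t^2]^d$ put
$$m_z^\ell:=\ell^{-d}\sum_xK\big((x-z)/\ell\big)n_x.$$
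We always take $t^\beta\le\ell\le N$ for some fixed $\beta>0$. There is an *$\varepsilon$-void* at $z$ if $\min(m_z^\ell,1-m_z^\ell)<\varepsilon$. Let $\Pi_{\varepsilon,\ell}$ be the indicator that there is no $\varepsilon$-void. By Hoeffding's inequality,
$$\big\|\mathbf 1[|m_z^\ell-\tfrac12|>\varepsilon]\,v_0\big\|\le e^{-c\varepsilon^2\ell^d}.\tag{5}$$

PROPOSITION 2. *On $\mathcal H$ we have $\Pi_{\varepsilon,\ell}\le C_\varepsilon\mathcal R(\ell)H+e^{-c_\varepsilon\ell^d}$.*

PROOF. We use Chen's moving particle lemma [5], a consequence of the octopus inequality [4]. On a finite connected graph, with $R_{\rm eff}$ the effective resistance, it states that
$$\|(1-\tau_{xy})w\|^2\le R_{\rm eff}(x,y)\sum_e\|(1-\tau_e)w\|^2.\tag{6}$$
It is proved for the interchange process, and hence holds for any colors. Let $B$ be a cube of radius $\lceil\ell\rceil$, or a union of two adjacent such cubes. Resistances in $B$ are at most $C\mathcal R$, where $\mathcal R=\mathcal R(\ell)$. Fix $\theta>0$.

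*Step 1.* Let $G_B$ be the event that $B$ contains a coherent site and at least $\theta|B|/64$ mixed sites. We claim that
$$\mathbf 1_{G_B}\le C_\theta\mathcal RH_B.\tag{7}$$
We will use only the first two terms in Lemma 1(i). These commute with the color counts in $B$, so we may fix the counts. Let $k\ge1$ be the number of coherent sites.

For $x\in B$, put $w_x:=\mathbf 1[\xi_x\text{ coherent}]w$ and choose a neighbor $x'\in B$. For $y\ne x$,
$$\|\mathbf 1[\xi_y\text{ mixed}]w_x\|\le\|\mathbf 1_{F_{\{x,x'\}}}w\|+\|(1-\tau_{x'y})w_x\|.$$
Apply (6) on $B\setminus\{x\}$, with the neighbors of $x$ joined pairwise. By the star–mesh transformation, this graph has resistances at most those of $B$. Now square, average over $y$, and sum over $x$.

The left side becomes at least $c\theta k\|w\|^2$. An original edge $e$ contributes at most $C\mathcal Rk\|(1-\tau_e)w\|^2$. The added edges are controlled through $\tau_{yy'}=\tau_{xy}\tau_{xy'}\tau_{xy}$, and contribute at most $C\mathcal R\langle w,H_Bw\rangle$ in total. Dividing by $k$ proves (7).

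*Step 2.* Let $B$ be a cube. Let $E$ be the event that the mean of $n$ over $B$ lies in $[\theta,1-\theta]$, and let $k(\xi)$ count the sites of $B$ with $n=\frac12$. We claim that
$$\mathbf 1_E\mathbf 1[k(\xi)\le\theta|B|/16]\le C_\theta\mathcal RH_B+Ce^{-c\theta|B|}.\tag{8}$$
Put $w_k:=\mathbf 1_E\mathbf 1[k(\xi)=k]w$ and $d_k^2:=\sum_{e\subset B}\|(1-\tau_e)w_k\|^2$. Fix an edge $e\subset B$.

Two transpositions move the ends of $e$ to any pair of distinct sites, and we average over that pair using (6). If $k\le\theta|B|$, each of the colors $\mathsf 0,\mathsf 1$ occupies at least $\theta|B|/2$ sites. We obtain
$$\|\mathbf 1[\xi_e=\mathsf{01}]w_k\|\ge\tfrac\theta2\|w_k\|-C\sqrt{\mathcal R}\,d_k,$$
$$\|\mathbf 1[\xi_e=\mathsf{ab}]w_{k+2}\|\le\tfrac{k+2}{|B|}\|w_{k+2}\|+C\sqrt{\mathcal R}\,d_{k+2}.$$
The second bound also holds for ${+}{-}$.

Replacing $\mathsf{01}$ by $\mathsf{ab}$ or ${+}{-}$ preserves $E$ and raises $k$ by two. The bound on $\Gamma_e$ in Lemma 1 therefore gives, for $k+2\le\theta|B|/8$,
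$$\|w_k\|\le\tfrac12\|w_{k+2}\|+r_k,\qquad\sum_kr_k^2\le C_\theta\mathcal R\langle w,H_Bw\rangle.$$
Iterating proves (8).

*Step 3.* Tile space by cubes of radius $\lceil\ell\rceil$, and keep those centered in $[-2t^2,2t^2]^d$. Take $\theta=c\varepsilon$. If there is no $\varepsilon$-void, then $E$ holds in every cube.

Suppose also that the event in (8) occurs in no cube. Then each cube contains a coherent site or at least $\theta|B|/32$ mixed sites. A cube disjoint from $\Lambda$ must be of the second kind, while some cube contains a coherent site. Along a chain of adjacent cubes between them, we find a pair whose union satisfies $G_B$.

Thus $\Pi_{\varepsilon,\ell}$ is at most the sum of the indicators in (7) and (8). The sets $B$ have bounded overlap and there are at most $t^C$ of them, which proves the proposition. $\square$

LEMMA 3. *Let $X_i$ be at most $t^C$ functions of the form $\pm m_z^\ell+\mathrm{const}$. Suppose that $H\ge\kappa-M\mathbf 1[\max X_i>\varepsilon]$, with $\kappa,M\in[0,1]$. Then*
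$$\big\|e^{-\ell^2H}\mathbf 1[\max X_i\le0]\big\|\le e^{-\kappa\ell^2}+t^{C'}e^{-c\varepsilon^2\ell^d}.$$

PROOF. Let $w$ be a unit vector supported on $\{\max X_i\le0\}$, and let $w_s:=e^{-sH}w$ for $s\le\ell^2$. The weight $\lambda\ell^dX_i$ has $\sum_e|\nabla_e\varphi|^2\le C\lambda^2\ell^{d-2}$. Proposition 1 with $\psi=0$ gives
$$\|\mathbf 1[X_i>\varepsilon]w_s\|\le\exp\{-\lambda\varepsilon\ell^d+C\lambda^2\ell^d\}\le e^{-c\varepsilon^2\ell^d},$$
for $\lambda$ a small multiple of $\varepsilon$. Now integrate
$$\partial_s\|w_s\|^2\le-2\kappa\|w_s\|^2+2M\sum_i\|\mathbf 1[X_i>\varepsilon]w_s\|^2.\qquad\square$$

Apply Lemma 3 to the functions $\varepsilon-m_z^\ell$ and $\varepsilon-1+m_z^\ell$, with threshold $\varepsilon/2$. Proposition 2 supplies the hypothesis, and we obtain
$$\|e^{-\ell^2H}\Pi_{\varepsilon,\ell}\|\le t^C\exp\{-c_\varepsilon\ell^2/\mathcal R(\ell)\}.\tag{9}$$

**4. The lower bounds.** We first compare $\mathcal C(t)$ with a classical survival probability. We then estimate that probability in all cases except Theorem 1(i), which is left to Section 6.5.

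4.1. *Reduction to the exclusion process.* Put a label on each site. At each gate, exchange the two labels with probability $p$. Declare each label a particle with probability $\frac12$, independently. For the Poisson circuit, the particles form the stationary symmetric exclusion process with exchange rate one. Tag the label that starts at the origin.

LEMMA 4. *For both circuits, $\mathbb E\,\mathcal C(t)$ is at least the probability that the tagged label shares no gate with a particle up to time $t$.*

PROOF. Let $G(x,t):=\langle x|O(t)|\varnothing\rangle$ be the matrix element between the vacuum and the state with one particle at $x$. Then $\sum_x|G(x,t)|^2=1$, so $\mathcal C(t)\ge|\sum_xC(x,t)\overline{G(x,t)}|$. Condition on the positions and times of the gates, and follow $\mathbb E[\overline{G(x,t)}O(t)]$. We claim that it equals $S_x^+$ times a diagonal operator on the other sites.

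A gate on an edge not containing $x$ leaves $G(x,t)$ unchanged. On average it exchanges the two occupation numbers with probability $p$.

A gate on $e\ni x$ replaces $\overline{G(x)}$ by $\sum_{y\in e}g_0\bar u_{xy}\overline{G(y)}$. Consider the term with $S_y^+$. If the other site of $e$ is empty, conjugation gives $\sum_{x'}u_{x'y}\bar g_0|x'\rangle\langle\varnothing|$. After multiplication by $g_0\bar u_{xy}$, its mean is $\mathbb E|u_{xy}|^2\,|x\rangle\langle\varnothing|$. If the other site is occupied, the term contains the independent uniform phase $g_2$ and has mean zero.

This proves the claim by induction. The recursion is the forward equation for the tagged label, killed when it shares a gate with a particle. Taking the trace against $2S_x^-$ and summing over $x$ gives its survival probability. $\square$

For a ball $B$ around the origin, let $A_B$ be the event that no particle visits $B$ up to time $t$. If $R_B$ labels visit $B$, then $\mathbb P(A_B)=\mathbb E2^{-R_B}$.

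The event $A_B$ depends only on the initial particles and on the edges not contained in $B$. Whether the tagged label stays in the interior of $B$ depends only on the edges contained in $B$. So the two events are independent. If $B$ has radius $r\ge r_0(d)$, the usual confinement bound for a random walk gives
$$\mathbb E\,\mathcal C(t)\ge c\,e^{-Ct/r^2}\,\mathbb P(A_B).\tag{10}$$

4.2. *Survival estimates.* Take $r=\sqrt t$, $\log t$ or $r_0$ according as $d=1$, $d=2$ or $d\ge3$. By the local limit theorem, a label that visits $B$ spends there an expected time at least $c|B|t/b(t)$ during the next $t$ time units. The total time that labels spend in $B$ up to time $2t$ is $2t|B|$. Hence $\mathbb ER_B\le Cb(t)$. Jensen's inequality and (10) now give the lower bounds of Theorems 1(iii) and 2.

For Theorem 1(ii), let $r=\log t$ and $R=\sqrt t/\log t$. Let $\theta_x$ equal $0$ on $B$ and $\pi/2$ for $|x|\ge R$, and let it be affine in $\log|x|$ in between. Let $f^2$, with $f\ge0$, be the density of the product measure with occupation probabilities $\sin^2(\theta_x/2)$, relative to equilibrium.

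Then $f$ vanishes unless $B$ is empty, and $\|f\|_\infty^2\le2^{CR^2}$. Its Dirichlet form is
$$\mathcal D(f)=\sum_{\{x,y\}}\sin^2\frac{\theta_x-\theta_y}2\sim\frac14\Big(\frac\pi2\Big)^2\frac{2\pi}{\log(R/r)}\sim\frac{\pi^3}{4\log t}.$$
Let $Q_t$ be the exclusion semigroup killed when a particle enters $B$. By positivity and the spectral theorem,
$$\mathbb P(A_B)\ge\|f\|_\infty^{-2}\langle f,Q_tf\rangle\ge2^{-CR^2}e^{-t\mathcal D(f)}.$$
Both $R^2$ and $t/r^2$ are $o(t/\log t)$, so (10) gives the required bound.

**5. The upper bounds.** Theorem 1(iii) follows from (1), (5) and (9) with $\ell=N$ and $\varepsilon=\frac14$. Here we treat the brickwork circuit and then the planar Poisson circuit.

5.1. *The brickwork circuit.* Let $H$ correspond to Haar gates, so that $H_e=2(1-P_e)$. The second moment evolves by $w_{s+1}=Ww_s$, with $w_0=v_0$, where $W$ is the product of the $P_e$ over the $2d$ layers. Finite speed of propagation keeps $w_s$ in $\mathcal H$ for $s\le t$.

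The detectability lemma [2] concerns projections $Q_i$, each commuting with all but $k$ of the others. For $w'=\prod_i(1-Q_i)w$ it gives $\sum_i\|Q_iw'\|^2\le k^2(\|w\|^2-\|w'\|^2)$. Thus
$$\langle w_{s+1},Hw_{s+1}\rangle\le C(\|w_s\|^2-\|w_{s+1}\|^2).$$

Since $P_eD_eP_e=0$, we have $\|e^{\theta D_e}P_ee^{-\theta D_e}\|\le1+C\theta^2$ for $|\theta|\le1$. With $\Phi=\pm\lambda N^d(m_z^N-\frac12)$, it follows that $\|e^\Phi w_s\|\le e^{C\lambda^2N^d}$ for $s\le t$. Taking $\lambda$ small gives $\|(1-\Pi_{1/4,N})w_s\|\le t^Ce^{-cN^d}$.

Proposition 2 now yields
$$\|w_{s+1}\|^2\le\big(1-c/\mathcal R(N)\big)\|w_s\|^2+t^Ce^{-cN^d}.$$
Hence $\mathbb E|C(x,t)|^2\le\|w_t\|\le e^{-cb(t)}$. Only $O(t^d)$ sites contribute, and Theorem 2 follows.

5.2. *The planar constant.* Fix small $\varepsilon,\beta>0$, and put
$$\ell:=t^\beta,\qquad\omega:=\frac{\pi/2-\sqrt\varepsilon}{\log(N/\ell)},\qquad\theta(r):=\sqrt\varepsilon+\omega\log(r/\ell).$$
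Let $\chi(r):=\int_{|x|\le r}K$. Define $\psi$, radial around $z$, and $\alpha$ on the support of $\nabla\psi$, by
$$\psi'(r)=\frac{\omega\,\chi(r/\ell)(1-\chi(r/N))}{r\sin\theta(r)},\qquad\alpha=\sin^2(\theta/2).$$

For $\ell\le r\le N/2$ we have $\Delta\psi+(1-2\alpha)|\nabla\psi|^2=0$ in the continuum. Including the cutoffs, and up to an error of $L^1$ norm $O_\varepsilon(\omega^2)$,
$$\Delta\psi+(1-2\alpha)|\nabla\psi|^2=2\pi\omega\Big[\frac{K((x-z)/\ell)}{\ell^2\sin\sqrt\varepsilon}-\frac{K((x-z)/N)}{N^2}\Big].$$
Also $\int|\nabla\psi|^2=O_\varepsilon(\omega)$, and
$$\int\alpha^2|\nabla\psi|^2\le2\pi\omega\Big(\int_0^{\pi/2}\tfrac14\tan^2\tfrac\theta2\,d\theta+o(1)\Big)=2\pi\omega\Big(\frac12-\frac\pi8+o(1)\Big).$$
Passing to the lattice costs $O_\varepsilon(\omega/\ell)$. Proposition 1, with $\varphi=0$ and $\eta$ arbitrarily small, gives
$$H\ge4\pi\omega\Big[\frac\pi8+\Big(m_z^N-\frac12\Big)-\frac{m_z^\ell}{\sin\sqrt\varepsilon}-o(1)\Big].\tag{11}$$
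The choice $(-\psi,1-\alpha)$ gives the same inequality with $1-m$ in place of $m$.

Let $m_i$ run over all the $m_z^\ell$ and $1-m_z^\ell$, and put $J_i^2:=e^{-\ell m_i}/\sum_je^{-\ell m_j}$ with $J_i>0$. Then $\sum_iJ_i^2m_i\le\min_im_i+o(1)$.

The operator $H-\sum_iJ_iHJ_i$ has entries $\frac12H(\xi,\xi')\sum_i(J_i(\xi)-J_i(\xi'))^2$. A transition on an edge changes $\ell m_i$ by $O(\ell^{-2})$, and for each $i$ only $O(\ell^2)$ edges have any effect. By the Schur test this operator has norm $O(\ell^{-2})$.

Applying the version of (11) with index $i$ to $J_iHJ_i$ and summing, we find
$$H\ge4\pi\omega\Big[\frac\pi8-C\sqrt\varepsilon-C_\varepsilon\Pi_{\varepsilon,\ell}-\mathbf 1\big[\max_z|m_z^N-\tfrac12|>2\varepsilon\big]\Big].$$
By Proposition 2, $\omega\Pi_{\varepsilon,\ell}\le C_\varepsilon\beta H+o(\omega)$. We can therefore remove that term at the price of a factor $(1+C_\varepsilon\beta)^{-1}$.

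Now apply Lemma 3 at scale $N$ to the functions $\pm(m_z^N-\frac12)-\varepsilon$, and use (5). This gives
$$\limsup_{t\to\infty}\frac{\log t}t\log\|e^{-tH}v_0\|\le-\frac{4\pi(\pi/8-C\sqrt\varepsilon)}{1+C_\varepsilon\beta}\cdot\frac{\pi-2\sqrt\varepsilon}{1-2\beta}.$$
As $\beta\to0$ and then $\varepsilon\to0$, the right side tends to $-\pi^3/2$. Together with (1), this completes Theorem 1(ii).

**6. The one-dimensional asymptotics.** We prove Theorem 1(i) by reducing both bounds to one variational problem. Primes denote derivatives in $x$.

Let $X$ be a finite disjoint union of copies of $\mathbb R$. A *path* is a pair $(r,J)$, where $r:[0,1]\times X\to[0,1]$ is weakly continuous in time and $\partial_sr+J'=0$. Its *action* is
$$I(r,J):=\frac12\int_X\big(E(r_0)+E(r_1)\big)+\int_0^1\!\!\int_X\frac{J^2+r'^2}{4\sigma(r)},$$
where $E(r):=r\log2r+(1-r)\log2(1-r)$. The action is convex, and $E''=1/\sigma$.

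PROPOSITION 3. (i) *For $\kappa<\kappa_1$ there is $\varepsilon>0$ with the following property. If $\operatorname{ess\,inf}_x\min(r,1-r)\le\varepsilon$ for a set of times of measure at least $1-\varepsilon$, then $I(r,J)>\kappa$.*

(ii) *For $\kappa>\kappa_1$ there is a continuous path on $\mathbb R$ with $I(r,J)<\kappa$, such that $r$ vanishes on a fixed interval $[-w,w]$, $w>0$. It satisfies $r_{1-s}=r_s$ and $J_{1-s}=-J_s$.*

We construct an almost optimal path in Section 6.1, compute its energy in Section 6.2, and prove the proposition in Section 6.3. The last two subsections return to the circuit.

6.1. *An almost optimal path.* For $0<\delta<1$, let $h_0$ be smooth, odd and nondecreasing, with $h_0'(0)>0$ and $h_0=1$ on $[\delta,\infty)$.

LEMMA 5. *There is a classical solution on $[0,1]\times\mathbb R$, odd in $x$, of*
$$\partial_sh=h''-\frac{2k\,h'^2}{1+hk},\qquad k(s,x):=h(1-s,x),\qquad h(0,\cdot)=h_0.\tag{12}$$
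*It satisfies $h'>0$ for $s>0$, and $0\le1-h\le Ce^{-x}$ for $x\ge0$. The functions $h',h'',\partial_sh$ are continuous and decay exponentially in $x$. The constant $C$ and a Hölder norm of $h'(1,\cdot)$ are bounded independently of $\delta$.*

PROOF. Consider $\partial_sh=h''-c\,h'^2$ with initial datum $h_0$, where $c(s,x)$ is Hölder continuous and $|c|\le2$. By [12, Chapter V, Theorem 8.1], it has a unique solution with bounded Hölder continuous derivatives $h',h'',\partial_sh$. The a priori estimates of that chapter bound Hölder norms of $h$ and $h'$ in terms of $h_0$ alone. On $[\frac12,1]\times\mathbb R$ the bounds depend only on $\sup|h_0|=1$.

If $c$ is odd, then $h$ is odd by uniqueness. The maximum principle then gives $0\le h\le1$ for $x\ge0$.

Given an odd $\tilde h$ with these bounds, take $c=2\tilde k/(1+\tilde h\tilde k)$, where $\tilde k(s)=\tilde h(1-s)$. The map $\tilde h\mapsto h$ preserves the set of such functions in a sufficiently large Hölder ball. This set is convex and compact for locally uniform convergence, and the map is continuous by uniqueness. The Schauder–Tychonoff theorem gives a solution of (12).

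Since $c\le2$, the function $e^{-2h}-e^{-2}$ is a subsolution of the heat equation. It is therefore at most $Ce^{s-x}$. Interpolation gives the decay of the derivatives. Finally, $h'$ solves a linear parabolic equation with bounded coefficients, so the strong maximum principle gives $h'>0$. $\square$

Define
$$\rho:=\frac{hk}{1+hk},\qquad j:=\frac{hk'-h'k}{(1+hk)^2},\qquad e:=\frac{h'k'}{(1+hk)^2},\qquad\phi:=\frac12\log\frac kh.$$
For each $s$, the function $\rho$ is even and increases strictly from $0$ to $\frac12$ on $[0,\infty)$. Also $j(s,0)=0$, and $\phi$ is bounded.

Put $u=h'/h$ and $v=k'/k$, and write $\sigma=\sigma(\rho)$. For $x>0$,
$$\rho'=\sigma(u+v),\qquad j=\sigma(v-u),\qquad e=\sigma uv.$$
Equation (12) becomes
$$\partial_s\log h=u'+(1-2\rho)u^2,\qquad\partial_s\log k=-v'-(1-2\rho)v^2.$$
Substitution gives
$$\partial_s\rho+j'=0,\qquad j=2\sigma\phi',\qquad\rho'^2-j^2=4\sigma e,\qquad e'=\phi'\partial_s\rho-\rho'\partial_s\phi.\tag{13}$$

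6.2. *The energy.* The value of the constant comes from the following computation.

LEMMA 6. *The energy $\mathcal E:=\int_{\mathbb R}e\,dx$ does not depend on $s$. Along a sequence $\delta\to0$, it tends to $\kappa_1/2$.*

PROOF. Consider the rank-one projection
$$\mathsf P:=\frac1{1+hk}\begin{pmatrix}1&k\\h&hk\end{pmatrix}.$$
Equation (12) and its time reversal say that $\partial_s\mathsf P=[\mathsf P'',\mathsf P]$. To verify this, multiply on the two sides by $\mathsf P$ and $1-\mathsf P$, in either order. Moreover $e=\frac12\operatorname{Tr}\mathsf P'^2$, so
$$\partial_s\mathcal E=-\int\operatorname{Tr}\big(\mathsf P''[\mathsf P'',\mathsf P]\big)=0.$$

The equation for $\mathsf P$ is a Landau–Lifshitz equation, and we use its Lax pair [22]. Since $[\mathsf P,[\mathsf P',\mathsf P]]=-\mathsf P'$, the equations
$$\Psi'=z\mathsf P\Psi,\qquad\partial_s\Psi=\big(z[\mathsf P',\mathsf P]-z^2\mathsf P\big)\Psi$$
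are compatible. Take $z=i\lambda$ with $\lambda$ real. As $x\to\pm\infty$, $\mathsf P$ converges exponentially fast to the orthogonal projection $\mathsf P_\pm$ onto $e_\pm:=(1,\pm1)^T/\sqrt2$.

Let $\Psi_s(x,-x)$ be the propagator of the first equation from $-x$ to $x$, and put
$$\mathsf S(s):=\lim_{x\to\infty}e^{-zx\mathsf P_+}\Psi_s(x,-x)e^{-zx\mathsf P_-}.$$
The second equation gives $\mathsf S(s)=e^{-sz^2\mathsf P_+}\mathsf S(0)e^{sz^2\mathsf P_-}$. In the basis $(e_+,e_-)$, we conclude that
$$\mathsf S_{++}(1)=e^{\lambda^2}\mathsf S_{++}(0).\tag{14}$$

For $x\ge0$ put $y(x):=(1-h(1,x))/(1+h(1,x))$. When $\pm x\ge\delta$,
$$\mathsf P(0,x)=e_\pm\big(e_\pm+y(|x|)e_\mp\big)^T,\qquad\mathsf P(1,x)=\mathsf P(0,x)^T.$$
Extending these formulas to $|x|<\delta$ changes $\mathsf S$ by $O_\lambda(\delta)$, because all the matrices are bounded. The resulting systems are triangular on each half-line. With $\gamma:=z\int_0^\infty y(x)e^{-zx}dx$, solving them gives, up to $O_\lambda(\delta)$,
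$$\mathsf S(0)=\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\bar\gamma&1\end{pmatrix},\qquad\mathsf S(1)=\begin{pmatrix}1&0\\-\bar\gamma&1\end{pmatrix}\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}.$$
So (14) reads $|\gamma|^2=1-e^{-\lambda^2}+O_\lambda(\delta)$.

By Lemma 5, $y$ converges in $C^1_{\rm loc}$ along a sequence $\delta\to0$, with uniformly exponential tails. The limit $\mu$ of $-y'$ is a bounded continuous probability density on $[0,\infty)$. Integrating by parts in $\gamma$ gives
$$|1-\hat\mu(\lambda)|^2=1-e^{-\lambda^2}.\tag{15}$$

For $0<a<1$, the measure $\sum_na^n\mu^{*n}/n$ plus its reflection has Fourier transform $-\log|1-a\hat\mu|^2$. Since $\frac12|1-\hat\mu|\le|1-a\hat\mu|\le2$, we may let $a\uparrow1$ by dominated convergence against Schwartz functions. By (15), the limit is $\sum_ne^{-n\lambda^2}/n$. Hence
$$\sum_{n\ge1}\frac{\mu^{*n}(x)}n=\sum_{n\ge1}\frac{e^{-x^2/4n}}{n\sqrt{4\pi n}},\qquad x>0.$$
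The terms with $n\ge2$ on the left sum to $O(x)$. Letting $x\downarrow0$, we get $\mu(0)=\zeta(3/2)/(2\sqrt\pi)$.

Finally, evaluate $\mathcal E$ at $s=0$. The integrand is supported in $[-\delta,\delta]$, where $k=O(\delta)$ and $k'=h'(1,0)+o(1)$. Since $\int h_0'=2$, we have $\mathcal E=2h'(1,0)+o(1)=-y'(0)+o(1)$, which tends to $\mu(0)$. $\square$

6.3. *Proof of Proposition 3.* Define $f$ on $[0,1]\times(0,\frac12]$ by
$$f_r(s,\rho(s,x))=\phi(s,x),\qquad f(s,\tfrac12)=0,$$
and extend it by $f(s,1-r)=f(s,r)$. By (13), $f_{rr}=j/(2\sigma\rho')$. Thus $|f_{rr}|\le1/(2\sigma)$, and consequently $|f|\le E/2$.

Put $A:=1/(4\sigma)-\sigma f_{rr}^2$ and $B:=-\partial_sf$. We have $f(s,\rho(s,x))=-\int_x^\infty\phi\rho'$. Differentiating in $s$, integrating by parts and using (13), we find that at $r=\rho(s,x)$,
$$B=\int_x^\infty(\rho'\partial_s\phi-\phi'\partial_s\rho)=e,\qquad A=e/\rho'^2.$$
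In particular $A,B\ge0$, $f$ is $C^1$, and
$$4\int_0^1\!\!\int_0^{1/2}\sqrt{AB}\,dr\,ds=2\mathcal E.\tag{16}$$

Let $(r,J)$ have finite action. Mollify it in space, and replace it by a convex combination with the path $(\frac12,0)$ in which the latter has small weight. By convexity this does not increase the action. Now $r$ is smooth in $x$ and bounded away from $0$ and $1$. Also $r_s-\frac12$ is bounded in $L^2$ and vanishes at infinity.

Pointwise,
$$\frac{J^2}{4\sigma}\ge Jf_{rr}r'-\sigma f_{rr}^2r'^2.\tag{17}$$
The continuity equation gives
$$\iint Jf_{rr}r'=\int f(1,r_1)-\int f(0,r_0)+\iint B(s,r).$$
To justify this, insert a spatial cutoff and remove it, using $J,f_r\in L^2$ and $B\ge0$. As $|f|\le E/2$, we obtain
$$I(r,J)\ge\iint(Ar'^2+B)\ge2\iint\sqrt{AB}\,|r'|.\tag{18}$$

If $\min(r,1-r)$ reaches a level $a$ at time $s$, it crosses every level in $(a,\frac12)$ at least twice. We now remove the regularization by Fatou's lemma. For the original path, with $S$ the set of times in (i), this gives
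$$I(r,J)\ge4\int_S\int_\varepsilon^{1/2}\sqrt{AB}\,dr\,ds.$$
Choose $\delta$ with $2\mathcal E>\kappa$ by Lemma 6. By (16) and absolute continuity of the integral, (i) holds for small $\varepsilon$.

For (ii), apply the same computation to $(\rho,j)$ on each half-line. There is no boundary term at $0$, since $j(s,0)=0$ and $\phi$ is bounded. Equality holds in (17), and $A\rho'^2+B=2e$. For $|x|\ge\delta$ we have $f(0,\rho_0)=E(\rho_0)/2$ and $f(1,\rho_1)=-E(\rho_1)/2$. Hence $I(\rho,j)=2\mathcal E+O(\delta)$.

Cut this path at $0$ and insert an empty interval of length $2w$. The continuity equation survives because $j(s,0)=0$, and the action increases by $2w\log2$. Taking $\delta$ and $w$ small proves (ii). $\square$

6.4. *The upper bound.* Fix $\kappa<\kappa_1$, and choose $\varepsilon$ so that Proposition 3(i) holds with $2\varepsilon$. Let $n$ be a large fixed integer, $\ell:=N/\sqrt n$ and $s_j:=j/n$.

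Write $1=\Pi_{\varepsilon,\ell}+\sum_i\Pi_i$. Here $\Pi_i$ indicates that the first $\varepsilon$-void, in some fixed ordering, has the position and type (empty or filled) given by $i$. Insert this identity at the times $s_0t,\dots,s_{n-1}t$. Then $\langle v_x,e^{-tH}v_0\rangle$ becomes a sum of polynomially many terms. By (1), it suffices to show that all of them have modulus at most $e^{-2\kappa N}$ for large $t$.

By (9), a term containing more than $\varepsilon n$ factors $\Pi_{\varepsilon,\ell}$ is at most $t^{Cn}\exp\{-c_\varepsilon\varepsilon\sqrt nN\}$. This suffices if $n$ is large.

Suppose that along a sequence $t\to\infty$ some other term exceeds $e^{-2\kappa N}$. Pass to a subsequence on which the set $\mathcal J$ of indices carrying a void is constant, as are the types. We may also assume that the differences of the positions, divided by $N$, converge in $[-\infty,\infty]$. Grouping the positions at finite limiting distance gives a union of lines $X$, with marked points $y_j$ for $j\in\mathcal J$. Put $K_j(y):=\sqrt nK(\sqrt n(y-y_j))$.

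Let $\mathcal K$ be the set of $\mathbf r=(r,r^0,\dots,r^n)$, where $r:[0,1]\times X\to[0,1]$ and $r^j:X\to[0,1]$ are measurable. For $j\in\mathcal J$ we require $\int K_jr^j\le\varepsilon$ or $\int K_j(1-r^j)\le\varepsilon$, according to the type. This set is convex and weak-$*$ compact.

Consider test functions $\varphi,\psi$, smooth and compactly supported in space. We allow $\varphi$ to jump at each $s_j$, including $0$ and $1$, and otherwise both are smooth in time. Put
$$\begin{aligned}F(\mathbf r;\varphi,\psi):={}&\iint\Big[(r-\tfrac12)(\partial_s\varphi+\psi'')+\sigma(r)(\varphi'^2+\psi'^2)\Big]\\&+\sum_{j=0}^n\int(r^j-\tfrac12)\big(\varphi(s_j+)-\varphi(s_j-)\big)\\&+\frac12\int\big(\log\cosh\varphi(0-)+\log\cosh\varphi(1+)\big).\end{aligned}$$

We claim that
$$-\kappa\le\sup_{\mathbf r\in\mathcal K}F(\mathbf r;\varphi,\psi).\tag{19}$$
Transfer $\varphi,\psi$ to the lattice at space scale $N$ and time scale $N^2$, and conjugate the evolution by $e^\Phi$. Each line of $F$ then bounds one kind of factor.

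Between insertions, use Proposition 1. Choose $\alpha_e$ to maximize, over $r\in[0,1]$, the integrand in the first line of $F$. At such a maximizer, replacing $\sigma$ by its tangent leaves the maximum unchanged. So the weighted norm grows by at most $\exp\{2N(\sup+O(\eta)+o(1))\}$, where the supremum is that of the first line.

At an insertion, the change of weight times the projection is a diagonal operator. By weak-$*$ compactness, its norm is bounded in the same way by the supremum of the corresponding term in the second line.

Finally, $\|e^{\pm\Phi}v_x\|\le\prod_y\cosh\varphi(y/N)$, which gives the third line. The variables $r,r^0,\dots,r^n$ range independently, so the suprema add. Letting $t\to\infty$ and then $\eta\to0$ proves (19).

The function $F$ is concave and upper semicontinuous in $\mathbf r$, and convex in $(\varphi,\psi)$. For such a function on a compact convex set, the minimax theorem [7] gives $\inf\sup=\max\inf$. Hence some $\mathbf r\in\mathcal K$ has $\inf_{\varphi,\psi}F\ge-\kappa$.

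Minimizing over $\varphi(0-)$ and $\varphi(1+)$ produces $-\frac12\int(E(r^0)+E(r^n))$. By the Riesz representation theorem, minimizing over $\psi$ produces $-\iint r'^2/(4\sigma)$. In the same way, minimizing over the rest of $\varphi$ produces $-\iint J^2/(4\sigma)$, for a current $J$ such that $(r,J)$ is a path with $r_{s_j}=r^j$. Thus $I(r,J)\le\kappa$.

For $s\in[s_j,s_{j+1}]$, the Cauchy–Schwarz inequality gives
$$\Big|\int K_j(r_s-r^j)\Big|^2\le C\sqrt n\int_{s_j}^{s_{j+1}}\!\!\int J^2.$$
Since $\iint J^2\le\kappa$, the right side exceeds $\varepsilon^2$ for at most $C\sqrt n/\varepsilon^2$ indices. This is less than $\varepsilon n$ when $n$ is large. So $\operatorname{ess\,inf}\min(r,1-r)\le2\varepsilon$ for a set of times of measure at least $1-2\varepsilon$, contradicting Proposition 3(i).

6.5. *The lower bound.* We use the large deviation lower bound for the stationary exclusion process on $\mathbb Z$ ([11]; [13, Theorems 3.2 and 3.3]; see also [21, Corollary 1.4]). In our units it says the following. The diffusively rescaled empirical density lies in a given neighborhood of a path, for the Skorokhod topology built on vague convergence, with probability at least
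$$\exp\Big\{-N\Big(\int E(r_0)+\iint\frac{(J+r')^2}{4\sigma(r)}+o(1)\Big)\Big\}.$$

Fix $\kappa>\kappa_1$ and take the path of Proposition 3(ii). By time-reversal symmetry, the rate above equals its action. Let $B':=[-wN/2,wN/2]$, and let $\mathcal G$ be the event that $B'$ never contains more than $\varepsilon N$ particles. For every $\varepsilon>0$, it follows that $\mathbb P(\mathcal G)\ge e^{-\kappa N}$ for large $t$.

We must pass from few particles to none. Let $B:=[-wN/8,wN/8]$, and paint a particle red when it first visits $B$. Let $V$ be the number of red particles at time $t$. Choose a smooth $\psi\ge0$ equal to $0$ on $[-w/4,w/4]$ and to $\lambda$ outside $[-w/3,w/3]$. Put
$$Z_s:=\exp\sum_{x\text{ red at time }s}\psi(x/N).$$

Painting a particle does not change $Z$. The exclusion rule only lowers the drift of $Z$, because $e^a+e^{-a}\ge2$. Hence that drift is at most $C_\lambda N^{-2}Z$ times the number of particles in $B'$. On $\mathcal G$ we have $Z_t\ge e^{\lambda(V-\varepsilon N)}$, so the supermartingale inequality gives
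$$\mathbb P(\mathcal G,\ V>\theta N)\le\exp\{-\lambda(\theta-\varepsilon)N+C_\lambda\varepsilon N\}.$$
Given $\theta>0$, take $\lambda$ large and then $\varepsilon$ small. We obtain $\mathbb P(V\le\theta N)\ge\frac12e^{-\kappa N}$.

Given the motion of the labels, $V$ is binomial with parameters $R_B$ and $\frac12$. For $0<a<1$, Markov's and Jensen's inequalities give
$$\tfrac12e^{-\kappa N}\le a^{-\theta N}\,\mathbb E\Big(\frac{1+a}2\Big)^{R_B}\le a^{-\theta N}\,\mathbb P(A_B)^{1-\log_2(1+a)}.$$
Letting $t\to\infty$, then $\theta\to0$, then $a\to0$, we find $\liminf N^{-1}\log\mathbb P(A_B)\ge-\kappa$. The prefactor in (10) is bounded below, so Theorem 1(i) is proved.

**7. The almost sure asymptotics.** Theorem 3(i) follows from Theorem 1, Markov's inequality and the Borel–Cantelli lemma.

For (ii) we truncate to a field with finite range of dependence, as is done for survival probabilities in [3]. Define $\widetilde{\mathcal C}_x(t)$ using only the gates in $x+\Lambda$. Then $\mathbb E|\mathcal C_x-\widetilde{\mathcal C}_x|\le e^{-t^2}$, which is negligible compared with $\mathbb E\,\mathcal C(t)$. The truncated variables are independent at distances larger than $Ct^2$.

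Theorem 1 gives $\mathbb E\,\mathcal C^2\le e^{o(b(t))}(\mathbb E\,\mathcal C)^2$. The variance of the truncated average is therefore at most
$$Ct^{2d}L(t)^{-d}\,\mathbb E\,\widetilde{\mathcal C}_0(t)^2\le e^{-\gamma b(t)/2}\big(\mathbb E\,\mathcal C(t)\big)^2.$$
Apply Chebyshev's inequality to the truncated average and Markov's inequality to the truncation error. The resulting probabilities are summable in $t$, and the Borel–Cantelli lemma completes the proof. $\square$

## REFERENCES

[1] Absence of exponential dephasing in two-dimensional diffusive quantum systems (2026). Preprint, arXiv:2612.35630.

[2] Anshu, A., Arad, I. and Vidick, T. (2016). Simple proof of the detectability lemma and spectral gap amplification. *Phys. Rev. B* **93** 205142.

[3] Ben Arous, G., Molchanov, S. and Ramírez, A. F. (2005). Transition from the annealed to the quenched asymptotics for a random walk on random obstacles. *Ann. Probab.* **33** 2149–2187.

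[4] Caputo, P., Liggett, T. M. and Richthammer, T. (2010). Proof of Aldous' spectral gap conjecture. *J. Amer. Math. Soc.* **23** 831–851.

[5] Chen, J. P. (2017). The moving particle lemma for the exclusion process on a weighted graph. *Electron. Commun. Probab.* **22**. For the form used here, see also arXiv:2611.18483, Proposition 1.1.

[6] Donsker, M. D. and Varadhan, S. R. S. (1979). On the number of distinct sites visited by a random walk. *Comm. Pure Appl. Math.* **32** 721–747.

[7] Fan, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39** 42–47.

[8] Grabsch, A., Moriya, H., Mallick, K., Sasamoto, T. and Bénichou, O. (2024). Semi-infinite simple exclusion process: from current fluctuations to target survival. arXiv:2404.18481.

[9] Goodman, R. and Wallach, N. R. (2009). *Symmetry, Representations, and Invariants*. Springer, New York. (For the Schur–Weyl duality used in Lemma 1.)

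[10] Khemani, V., Vishwanath, A. and Huse, D. A. (2018). Operator spreading and the emergence of dissipative hydrodynamics under unitary evolution with conservation laws. *Phys. Rev. X* **8** 031057.

[11] Kipnis, C., Olla, S. and Varadhan, S. R. S. (1989). Hydrodynamics and large deviation for simple exclusion processes. *Comm. Pure Appl. Math.* **42** 115–137.

[12] Ladyženskaja, O. A., Solonnikov, V. A. and Ural'ceva, N. N. (1968). *Linear and Quasi-linear Equations of Parabolic Type*. Amer. Math. Soc., Providence, RI.

[13] Landim, C. (1992). Occupation time large deviations for the symmetric simple exclusion process. *Ann. Probab.* **20** 206–231.

[14] Lastres, M. and Moudgalya, S. (2026). Geometry of noisy quantum many-body dynamics with continuous symmetries: entanglement and correlations. arXiv:2608.11297.

[15] Mallick, K., Moriya, H. and Sasamoto, T. (2022). Exact solution of the macroscopic fluctuation theory for the symmetric exclusion process. *Phys. Rev. Lett.* **129** 040601.

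[16] McCulloch, E., Jacoby, J. A. and Gopalakrishnan, S. (2026). Long-lived local quantum coherences from hydrodynamic large deviations. arXiv:2604.27074.

[17] McCulloch, E., Jacoby, J. A., von Keyserlingk, C. and Gopalakrishnan, S. (2025). Subexponential decay of local correlations from diffusion-limited dephasing. arXiv:2504.05380.

[18] Meerson, B., Vilenkin, A. and Krapivsky, P. L. (2014). Survival of a static target in a gas of diffusing particles with exclusion. *Phys. Rev. E* **90** 022120.

[19] Moreau, M., Oshanin, G., Bénichou, O. and Coppey, M. (2003). Pascal principle for diffusion-controlled trapping reactions. *Phys. Rev. E* **67** 045104.

[20] Rakovszky, T., Pollmann, F. and von Keyserlingk, C. W. (2018). Diffusive hydrodynamics of out-of-time-ordered correlators with charge conservation. *Phys. Rev. X* **8** 031058.

[21] Sethuraman, S. and Varadhan, S. R. S. (2013). Large deviations for the current and tagged particle in 1D nearest-neighbor symmetric simple exclusion. *Ann. Probab.* **41** 1461–1512.

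[22] Takhtajan, L. A. (1977). Integration of the continuous Heisenberg spin chain through the inverse scattering method. *Phys. Lett. A* **64** 235–237.
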